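\documentclass[11pt]{amsart}

\usepackage[top=1in, bottom=1in, left=1.3in, right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\diam}{\operatorname{diam}}

\title[Julia sets without periodic points]{Julia sets without periodic points over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
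Let $K$ be a finite extension of $\mathbb{Q}_p$ or, more generally, a complete discretely valued field of mixed characteristic with perfect residue field. We construct a polynomial over $K$ whose $K$-rational Julia set is uncountable, but which has no periodic point in $K$ or in any unramified extension of $K$. In the other direction, we prove that if the residue field is algebraically closed and there is no wild recurrent Julia critical point, then a nonempty rational Julia set of a polynomial contains a repelling cycle. The least period of such a cycle is already unbounded in degree $7$. This answers a question of Briend and Hsia in the negative, in every residue characteristic.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Repelling periodic points are the simplest source of instability for a rational map. This paper asks whether they are always present when the map is unstable, in the case where one only sees the points of a given discretely valued field.

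Over the complex numbers, Fatou and Julia proved that repelling periodic points are dense in the Julia set. Hsia \cite{Hsia00} conjectured the same over complete algebraically closed non-archimedean fields, and B\'ezivin \cite{Bezivin01} reduced the conjecture over $\mathbb{C}_p$ to finding one repelling cycle in each nonempty Julia set. We refer to \cite{FRL25,Truong26} for tame maps and for cubic maps. Recently, Fan, Nie and Wang \cite{FNW26} proved the conjecture for all maps defined over a finite extension of $\mathbb{Q}_p$. They show that a nonempty compact invariant subset of the Julia set forces the existence of a repelling cycle in $\mathbb{P}^1(\mathbb{C}_p)$.

These results do not control the field over which the cycle is defined, and this field matters in arithmetic. Call and Silverman \cite{CS93} introduced weak N\'eron models of dynamical systems in order to compute local heights. Hsia \cite{Hsia96} showed that a Julia point over the ground field obstructs the existence of such a model. One would therefore like to detect the rational Julia set by looking at rational periodic points.

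In what follows, $K$ is a field of characteristic $0$, complete for a discrete valuation, with residue field $\widetilde K$ of characteristic $p\ge0$. We call a complete extension $L$ of $K$ \emph{unramified} if $|L^\times|=|K^\times|$. This includes $K$ itself and the completion of its maximal unramified extension. For a polynomial $\phi\in K[z]$ of degree at least $2$, the \emph{$K$-Julia set} $\Jcal(\phi,K)$ consists of the points of $\mathbb{P}^1(K)$ having no neighborhood in $\mathbb{P}^1(K)$ on which the iterates $\phi^{\circ n}$ are equicontinuous. A periodic point in $K$ belongs to $\Jcal(\phi,K)$ exactly when it is \emph{repelling}, that is, when its multiplier has absolute value greater than $1$.

Briend and Hsia \cite{BH12} proved that a cubic polynomial with no $K$-rational repelling fixed point has a weak N\'eron model, and hence an empty $K$-Julia set. They showed that fixed points do not suffice in higher degrees, and ended their paper with the following problem.

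\begin{question}[{\cite[Question (2)]{BH12}}]
Is there an integer $N(d,p)$ with the following property? If $\phi\in K[z]$ has degree $d$ and no $K$-rational repelling periodic point of period less than $N(d,p)$, then $\Jcal(\phi,K)$ is empty.
\end{question}

Our main result shows that for $p>0$ it is not enough to test even all periods at once.

\begin{theorem}\label{main}
Suppose that $\widetilde K$ is perfect and $p>0$. Then there exists a polynomial $\phi\in K[z]$ of degree at least $2$ such that
\begin{enumerate}
\item $\Jcal(\phi,K)$ is compact and uncountable, and
\item $\phi$ has no periodic point in any unramified extension $L$ of $K$.
\end{enumerate}
\end{theorem}

In particular, for every prime $p$ there is a polynomial over $\mathbb{Q}_p$ with uncountable $\mathbb{Q}_p$-Julia set whose only periodic point in $\mathbb{P}^1(\mathbb{Q}_p^{un})$ is $\infty$. Thus the $K$-rational form of repelling density fails over every $p$-adic field $K$. This is consistent with \cite{FNW26}: our polynomials do have repelling cycles, but all of them are ramified over $K$. The degree of $\phi$ is large and depends on $K$, and we do not try to minimize it.

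A critical point is \emph{wild} if $p>0$ and $p$ divides its local degree, and \emph{recurrent} if it lies in its own $\omega$-limit set. Rivera-Letelier \cite{Rivera05} gave the first examples of wild recurrent critical points in a Julia set. The polynomials in Theorem \ref{main} have such points. Our second result shows that this cannot be avoided when the residue field is algebraically closed.

\begin{theorem}\label{tame}
Suppose that $\widetilde K$ is algebraically closed. Let $\phi\in K[z]$ have degree at least $2$, and assume that $\Jcal(\phi,K)$ is nonempty and contains no wild recurrent critical point. Then $\phi$ has a repelling periodic point in $K$.
\end{theorem}

The closest earlier work is that of Fan, Liao, Nie and Wang \cite{FLNW21} on finite extensions of $\mathbb{Q}_p$. Their constructions of repelling points also exclude wild recurrence, and allow at most two critical points in each minimal class. Theorem \ref{tame} puts no bound on the number of critical points. Together, the two theorems give a dichotomy.

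\begin{corollary}
Suppose that $\widetilde K$ is algebraically closed. Then every nonempty $K$-Julia set of a polynomial over $K$ contains a periodic point if and only if $p=0$.
\end{corollary}

This leaves open the possibility of a bound $N(d,0)$. Our last result rules it out by an explicit family.

\begin{theorem}\label{period}
Let $p\ge0$ be arbitrary. For every sufficiently large even integer $n$, there exists a polynomial $\phi\in K[z]$ of degree $7$ such that $\Jcal(\phi,K)\ne\emptyset$ and the least period of a repelling periodic point of $\phi$ in $K$ is $n+1$.
\end{theorem}

So the question of Briend and Hsia has a negative answer for every $p\ge0$. Rationality is essential here. By a result of Huguin \cite[Theorem 3.1]{Favre25}, a tame polynomial without potential good reduction has a repelling cycle of period at most $2$ over the algebraic closure.

Let us describe the proof of Theorem \ref{main}. We arrange $s$ critical points $c_0,\dots,c_{s-1}$, whose local degree is a large power $\ell$ of $p$, so that the orbit of each one accumulates at the next. The pattern of returns is a multicritical relative of the Fibonacci combinatorics of real and complex dynamics \cite{BrannerHubbard92,LM93,Vargas08}. It gives disks $D_k$ about $c_{k\bmod s}$ whose radii tend to $0$. A rational point of $D_k\setminus D_{k+s}$ either moves on to $D_{k+1}$ or falls back to a disk of smaller index. Since $\ell$-th powers are sparse in $L$, we can choose the scaling factors so that a point which falls back once keeps falling back, and finally escapes to infinity. Hence no orbit closes up. The infinitely many return conditions are solved simultaneously by the contraction principle.

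The initial polynomial is obtained by gluing maps prescribed on finitely many disks, as in \cite{Nopal23}. From Hsia, Nie and Wu \cite{HNW25} we take the device of making the transition between the pieces at radii outside $|K^\times|$, where it is invisible to rational points.

\smallskip
\noindent\textbf{Outline.}
In \S\ref{sec:pre}, we collect facts about disks and prove the gluing lemmas. Theorem \ref{main} is proved in \S\ref{sec:wild}, and Theorem \ref{tame} in \S\ref{sec:tame}. The examples for Theorem \ref{period} are in \S\ref{sec:example}.

\section{Preliminaries}\label{sec:pre}

This section contains two groups of tools. In \S\ref{sec:disks}, we fix notation and recall the action of polynomials on disks. In \S\ref{sec:gluing}, we construct polynomials with prescribed behavior on finitely many disks.

\subsection{Disks and Julia sets}\label{sec:disks}

Let $\pi$ be a uniformizer of $K$, and let $v$ be the valuation with $v(\pi)=1$. For an unramified extension $L$, write $\Ocal_L$ for its valuation ring and set $U_L^n:=1+\pi^n\Ocal_L$ for $n\ge1$. We drop the subscript when $L=K$. We denote by $\Ocal\langle x\rangle$ the ring of power series over $\Ocal$ whose coefficients tend to $0$.

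Disks are taken in the completion $\mathbb{C}_K$ of an algebraic closure of $K$. A \emph{$K$-disk} is an open or closed disk with center in $K$ and radius in $|K^\times|$. For a $K$-disk $D$, we write $D(L)$ for the subset of $L$ defined by the same inequality. The \emph{residue classes} of a closed $K$-disk $\Dbar(\alpha,\rho)$ are the open disks of radius $\rho$ that it contains. The supremum of $|q|$ on $D$ is denoted by $\|q\|_D$.

A polynomial $\phi$ is \emph{scaling} on a disk if it multiplies all distances in that disk by the same positive constant. We use the following standard facts, see \cite[Chapter 3]{Benedetto19}.
\begin{itemize}
\item A nonconstant polynomial maps disks onto disks. The preimage of a closed disk is a finite disjoint union of closed disks.
\item If $\phi\in K[z]$ is scaling on a $K$-disk $D$, then $\phi(D)$ is a $K$-disk, and the inverse of $\phi|_D$ maps $K$-points to $K$-points and $K$-disks to $K$-disks.
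\item If the disks $\phi^{\circ n}(D)$ have bounded diameters, then the iterates of $\phi$ are uniformly Lipschitz on $D$. In this case $D\cap\Jcal(\phi,K)=\emptyset$.
\end{itemize}

We say that a point \emph{escapes} if its orbit tends to $\infty$. A point that does not escape has a bounded orbit. If such a point of $K$ is a limit of escaping points of $K$, then it lies in $\Jcal(\phi,K)$.

The next result is due to Hsia \cite[Theorem 4.8]{Hsia96}. We include the short proof.

\begin{lemma}\label{lem:compact}
If $\phi\in K[z]$ has degree at least $2$, then $\Jcal(\phi,K)$ is compact.
\end{lemma}
\begin{proof}
Take a closed disk $D$ with $\phi^{-1}(D)\subseteq D$ outside which every point escapes. The closed set $\Jcal(\phi,K)$ is covered by those disks of $(\phi^{\circ n})^{-1}(D)$ that meet it, and these are finite in number. It suffices to show that the diameters of their intersections with $K$ tend to $0$ uniformly.

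If not, K\"onig's lemma gives a nested sequence of such disks $Q_n$ with $\diam(Q_n\cap K)$ bounded below. Since the valuation is discrete, there is a closed $K$-disk $Q$ with $Q_n\cap K=Q(K)$ for all large $n$. Then $Q\subseteq Q_n$ for all $n$, so the iterates are bounded on $Q$. But $Q$ meets $\Jcal(\phi,K)$, a contradiction.
\end{proof}

Consequently, a nonempty $K$-Julia set contains a \emph{minimal set}, that is, a minimal nonempty compact forward invariant subset. A minimal set is either a periodic cycle or has no isolated points.

\subsection{Gluing}\label{sec:gluing}

Let $V_i=\Dbar(\alpha_i,\rho_i)$, $1\le i\le N$, be pairwise disjoint closed $K$-disks with $\alpha_i\in K$. Set
$$\rho_i^+:=\rho_i|\pi|^{-1/2}\quad\text{and}\quad V_i^+:=\Dbar(\alpha_i,\rho_i^+).$$
The disks $V_i^+$ are still pairwise disjoint. The following lemmas are forms of the lemniscate and Runge theorems of non-archimedean analysis, compare \cite{Rumely89}.

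\begin{lemma}\label{lem:lemniscate}
There exist $\gamma\in K^\times$ and integers $m_i\ge1$ such that $P(z):=\gamma\prod_i(z-\alpha_i)^{m_i}$ satisfies the following:
\begin{enumerate}
\item $\|P\|_{V_i^+}=1$ and $\|P\|_{V_i}<1$ for each $i$;
\item $|P(z)|\ge|\pi|^{-1}$ for every unramified $L$ and every $z\in L\setminus\bigcup_iV_i(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first find positive rational weights $\nu_i$ with sum $1$ such that
$$\lambda:=(\rho_i^+)^{\nu_i}\prod_{j\ne i}|\alpha_i-\alpha_j|^{\nu_j}$$
does not depend on $i$. We use induction on $N$, the case $N=1$ being trivial. Let $\rho:=\max|\alpha_i-\alpha_j|$, and divide the indices into groups by the relation $|\alpha_i-\alpha_j|<\rho$. By induction, each group $G$ has such weights, with a constant $\lambda_G<\rho$. Multiply the weights of $G$ by $\mu_G$, where the rational numbers $\mu_G$ have sum $1$ and are proportional to $1/\log(\rho/\lambda_G)$. For $i\in G$, the displayed quantity becomes $\rho(\lambda_G/\rho)^{\mu_G}$, which does not depend on $G$.

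Now choose $M\ge1$ such that each $m_i:=M\nu_i$ is an integer and $\lambda^M\in|K^\times|$, and take $|\gamma|=\lambda^{-M}$. This gives (1).

For $z$ as in (2), choose $i$ with $|z-\alpha_i|$ minimal. Then $|z-\alpha_j|\ge|\alpha_i-\alpha_j|$ for all $j$. Also $|z-\alpha_i|>\rho_i^+$, because $L$ is unramified. Hence $|P(z)|>1$, and (2) follows since $P(z)\in L$.
\end{proof}

\begin{lemma}\label{lem:runge}
Let $g_1,\dots,g_N\in K[z]$, $m\ge1$ and $\epsilon>0$. Then there exists $q\in K[z]$ such that, for each $i$, the difference $q-g_i$ is divisible by $(z-\alpha_i)^m$ and $\|q-g_i\|_{V_i}\le\epsilon$.
\end{lemma}
\begin{proof}
For $n\ge m$, write $P^{-n}=\sum_iS_i$, where $S_i$ is the principal part at $\alpha_i$. In a coordinate $w$ centered at $\alpha_i$ in which $V_i^+$ is the unit disk, $P^n$ is a power of $w$ times an invertible power series of norm $1$. So $S_i$ is a polynomial in $1/w$ with coefficients of absolute value at most $1$, and $|S_i|\le1$ outside $V_i^+$.

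The polynomials $\chi_i:=P^nS_i\in K[z]$ have sum $1$. For $j\ne i$, the polynomial $\chi_j$ is divisible by $(z-\alpha_i)^m$, and $\|\chi_j\|_{V_i}\le\|P\|_{V_i}^n$. Set $q:=\sum_jg_j\chi_j$. Then $q-g_i=\sum_{j\ne i}(g_j-g_i)\chi_j$, which has the required properties for large $n$.
\end{proof}

\section{Julia sets without periodic points}\label{sec:wild}

In this section, $\widetilde K$ is perfect and $p>0$. In \S\ref{sec:setup}, we state a proposition describing a polynomial together with an infinite sequence of its return maps. We prove it in \S\ref{sec:initial} and \S\ref{sec:renorm}. In \S\ref{sec:escape}, we exhibit a large set of escaping points, and in \S\ref{sec:pr} we deduce Theorem \ref{main}.

\subsection{Definitions and main proposition}\label{sec:setup}

\subsubsection{Constants}
Let $e:=v(p)$. Fix an integer $a\ge1$ with $p^{a-1}\ge(a+1)(e+1)$, and set
$$\ell:=p^a,\qquad \kappa:=p^{a-1},\qquad r:=\kappa+ae,\qquad s:=pr,\qquad T:=a+1.$$
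Then
\begin{equation}\label{eq:constants}
v(\ell)+\kappa=r,\qquad s\kappa=\ell r,\qquad T\le\kappa-e,\qquad T\le r\le\ell.
\end{equation}
For any unramified $L$, the $p$-th power map sends $U_L^n$ into $U_L^{n+1}$. Hence
\begin{equation}\label{eq:powers}
w\in U_L^1\ \Longrightarrow\ w^\ell\in U_L^T.
\end{equation}
Since $\ell$ is a power of $p$, a unit $w$ satisfies $w^\ell\in U_L^1$ only if $w\in U_L^1$.

\subsubsection{Scaling factors}
The group $U^1/U^T$ has at least $p^{T-1}=\ell\ge r$ elements. Choose $\omega_0,\dots,\omega_{r-1}\in U^1$ pairwise incongruent modulo $\pi^T$. For $j\in\mathbb{Z}$, set $A_j:=\omega_{\lfloor j/p\rfloor\bmod r}$. Then
\begin{equation}\label{eq:A}
A_{j+s}=A_j,\qquad\text{and}\qquad A_{j+pi}\not\equiv A_j\pmod{\pi^T}\quad\text{for }0<i<r.
\end{equation}

Let $\Tcal\subset\Ocal^\times$ be the group of Teichm\"uller representatives. As $\widetilde K$ is perfect, each element of $\Tcal$ has a unique $\ell$-th root in $\Tcal$. Let $\eta\in\Tcal$ be determined by $-\ell\in\eta\pi^{ae}U^1$. Define $\xi_j\in\Tcal$ for $j\ge1-s$ by setting $\xi_j:=1$ for $j\le s-2$ and, recursively,
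\begin{equation}\label{eq:xi}
(\eta\,\xi_{k+s-1})^\ell=\xi_{k+1-s}\cdots\xi_k\qquad\text{for }k\ge0.
\end{equation}
Put
$$\theta_j^*:=\xi_j\,\pi^\kappa A_j/A_{j-1}\qquad\text{for }j\ge1-s.$$
Let $\Theta$ be the set of sequences $\theta=(\theta_j)_{j\ge1-s}$ with $\theta_j=\theta_j^*$ for $j<0$ and $\theta_j\in\theta_j^*U^T$ for $j\ge0$. It is complete for the metric
$$d(\theta,\theta'):=\sup_j|\theta_j/\theta_j'-1|.$$
For $\theta\in\Theta$ and $k\ge0$, set $\sigma_k:=-\ell\theta_k$. Thus $v(\theta_j)=\kappa$ and $v(\sigma_k)=r$.

\subsubsection{Charts}
Choose $c_0,\dots,c_{s-1}\in K$ at mutual distances greater than $1$, and extend the indices by $c_{k+s}=c_k$ for $k\in\mathbb{Z}$. Given $\theta\in\Theta$, define
$$z_j:=1\ \ (1-s\le j<0),\qquad z_0:=\pi^r,\qquad z_{k+1}:=\sigma_kz_{k+1-s}\ \ (k\ge0).$$
For $k\ge1-s$, we use the affine chart $\iota_k(u):=c_k+z_ku$ and the disks
$$D_k:=\iota_k\big(\Dbar(0,1)\big),\qquad E_k:=\iota_k\big(\Dbar(1,|\pi|^\kappa)\big).$$
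Successive charts at the same center are related by
\begin{equation}\label{eq:charts}
\iota_{k+s}(u)=\iota_k(\sigma_{k+s-1}u)\qquad\text{for }k\ge1-s.
\end{equation}
The charts $\iota_j$ with $j\le0$ do not depend on $\theta$. Neither do the pairwise disjoint disks
$$D_k=\Dbar(c_k,|\pi|^r)\ \ (0\le k<s),\qquad E_j=\Dbar(c_j+1,|\pi|^\kappa)\ \ (1-s\le j<0),$$
which we call the \emph{initial disks}.

Finally, let
$$R:=\Big\{\sum_ib_iu^i\in\Ocal\langle u\rangle:\ b_i\in\ell\Ocal\text{ whenever }\ell\nmid i\Big\}.$$
These are the series that depend only on $u^\ell$ modulo $\ell$. They form a closed subring of $\Ocal\langle u\rangle$.

\begin{proposition}\label{prop:tower}
There exist $\theta\in\Theta$, a polynomial $\phi\in K[z]$ of degree at least $2$, integers $n_j\ge1$, and series
$$H_k\in1+\pi^TR\ \ (k\ge0),\qquad \Psi_j\in1+\pi^T\Ocal\langle x\rangle\ \ (j\ge1-s),$$
such that the following hold for every unramified $L$:
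\begin{enumerate}
\item For $k\ge0$ and $u\in\Ocal_L$,
\begin{equation}\label{eq:central}
\phi^{\circ n_k}\big(\iota_k(u)\big)=\iota_{k+1-s}\big(1-(1-\sigma_k)u^\ell H_k(u)\big).
\end{equation}
\item For $j\ge1-s$ and $x\in\Ocal_L$,
\begin{equation}\label{eq:side}
\phi^{\circ n_j}\big(\iota_j(1+\theta_jx)\big)=\iota_{j+1}\big(1+x\Psi_j(x)\big).
\end{equation}
\item Every point of $L$ outside the initial disks escapes.
\end{enumerate}
\end{proposition}

We will define $\phi$, $H_k$ and $\Psi_j$ for every $\theta\in\Theta$, and then choose $\theta$. The following terminology records how they depend on $\theta$.

\begin{definition}
Let $\Lambda$ be one of the rings $\Ocal$, $\Ocal\langle x\rangle$, $R$. A map $g:\Theta\to\Lambda$ is \emph{nonexpanding} if, for every integer $n\ge0$, the inequality $d(\theta,\theta')\le|\pi|^n$ implies $g(\theta)-g(\theta')\in\pi^n\Lambda$. A map is \emph{flat} if it has the form $1+\pi^Tg$ with $g$ nonexpanding.
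\end{definition}

\begin{remark}\label{rem:flat}
A constant multiple of a Laurent monomial in the $\theta_j$ is nonexpanding if it takes values in $\Ocal$. In particular, $1-\sigma_k$ is flat, since $r\ge T$. The following operations respect congruences modulo $\pi^n$, so they preserve nonexpanding maps:
\begin{itemize}
\item sums, products and inverses of units;
\item evaluation at an element of $\Ocal$, and multiplication of the variable by an element of $\Ocal$;
\item the substitution $(\psi,g)\mapsto\psi(g)$ from $\Ocal\langle x\rangle\times R$ to $R$.
\end{itemize}
It follows that the flat maps to $\Lambda$ form a group under multiplication.
\end{remark}

\subsection{The initial polynomial}\label{sec:initial}

We first take care of the indices smaller than $s$, for which we set $n_j:=1$.

\begin{lemma}\label{lem:initial}
For each $\theta\in\Theta$, there is a polynomial $\phi\in K[z]$ of degree at least $2$ which satisfies Proposition \ref{prop:tower} (3), formula \eqref{eq:central} for $0\le k<s$, and formula \eqref{eq:side} for $j<0$. The series $H_k$ and $\Psi_j$ in these formulas are flat as functions of $\theta$, and $H_k(1)=1$.
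\end{lemma}
\begin{proof}
We apply \S\ref{sec:gluing} to the initial disks, with centers $c_k$ and $c_j+1$, and with $m=\ell$ and $\epsilon=|\ell\pi^{T+r}|$. By Lemma \ref{lem:runge}, we obtain
\begin{itemize}
\item a polynomial $q$ approximating the constant $\iota_{k+1-s}(1)$ on each $D_k$, and the affine map $\iota_j(1+\theta_j^*x)\mapsto\iota_{j+1}(1+x)$ on each $E_j$;
\item for $0\le k<s$, a polynomial $q_k$ approximating $-z_{k+1-s}\pi^{-r\ell}(z-c_k)^\ell$ on $D_k$, and $0$ on the other initial disks.
\end{itemize}
None of these depends on $\theta$. Let $P$ be as in Lemma \ref{lem:lemniscate}, and choose $\rho$ so that $\Dbar(0,\rho)$ contains the initial disks. Take $n\ge\ell$ so large that $P^n$ has norm at most $\epsilon$ on the initial disks, and that
$$|P(z)|^n>\max\{|q(z)|,|q_0(z)|,\dots,|q_{s-1}(z)|,|z|,\rho\}\quad\text{whenever }|P(z)|\ge|\pi|^{-1}.$$
This is possible, uniformly for $z$ in any valued extension of $K$, because $|z|$ is at most a constant times $\max\{1,|P(z)|\}$. For $t=(t_0,\dots,t_{s-1})\in\Ocal^s$, set
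$$\phi_t:=q+\sum_{k=0}^{s-1}t_kq_k+P^n.$$
Its degree is $n\deg P\ge2$. If $z\in L$ lies outside the initial disks, then $|\phi_t(z)|>\max\{|z|,\rho\}$. The same then applies to $\phi_t(z)$, so $z$ escapes.

By construction, there are polynomials $\beta_i$ over $\Ocal$, of degree at most $1$ in $t$, such that
\begin{align*}
\phi_t(c_k+\pi^rw)&=\iota_{k+1-s}\Big(1-w^\ell\big(t_k+\ell\pi^T\beta_k(w,t)\big)\Big)&&(0\le k<s),\\
\phi_t\big(\iota_j(1+\theta_jx)\big)&=\iota_{j+1}\Big(1+x\big(1+\pi^T\beta_j(x,t)\big)\Big)&&(1-s\le j<0).
\end{align*}
Now let $\theta\in\Theta$. For $0\le k<s$, the unit $w_k:=z_k/\pi^r$ is nonexpanding in $\theta$. Consider the linear system
$$t_k+\ell\pi^T\beta_k(w_k,t)=(1-\sigma_k)w_k^{-\ell},\qquad0\le k<s.$$
Its matrix is the identity modulo $\pi$. So it has a unique solution $t\in\Ocal^s$, which is nonexpanding in $\theta$ by Cramer's rule. For $\phi:=\phi_t$, the required formulas hold with
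$$H_k(u)=1+\pi^T\cdot\frac{\ell\,w_k^\ell}{1-\sigma_k}\big(\beta_k(w_ku,t)-\beta_k(w_k,t)\big),\qquad\Psi_j(x)=1+\pi^T\beta_j(x,t).$$
Since $\ell\Ocal\langle u\rangle\subseteq R$, these series are flat, and $H_k(1)=1$.
\end{proof}

\subsection{Renormalization}\label{sec:renorm}

For $k\ge0$, the branch \eqref{eq:side} on $E_k$ will be the restriction of the branch \eqref{eq:central} on $D_k$. The next lemma computes this restriction.

\begin{lemma}\label{lem:restrict}
Let $k\ge0$, and let $H:\Theta\to R$ be flat with $H(1)=1$. Put $h(u):=u^\ell H(u)$. Then there is a flat $\Psi:\Theta\to\Ocal\langle x\rangle$ such that
$$1-(1-\sigma_k)\,h(1+\theta_kx)=\sigma_k\big(1+x\Psi(x)\big).$$
\end{lemma}
\begin{proof}
For $g\in R$, set
$$(\Delta g)(x):=\frac{g(1+\theta_k^*x)-g(1)}{\ell\,\theta_k^*\,x}.$$
We have
$$\Delta(u^\ell)=\sum_{i=1}^{\ell}\frac1i\binom{\ell-1}{i-1}(\theta_k^*x)^{i-1}.$$
For $i\ge2$, the coefficient of $x^{i-1}$ has valuation at least $(i-1)(\kappa-e)\ge T$. Hence $\Delta(u^\ell)\in1+\pi^T\Ocal[x]$. Since $u^\ell-1$ divides $u^{\ell i}-1$ and $u-1$ divides $u^i-1$, both $\Delta(u^{\ell i})$ and $\Delta(\ell u^i)$ lie in $\Ocal[x]$. Thus $\Delta$ is an $\Ocal$-linear map from $R$ to $\Ocal\langle x\rangle$, and it does not depend on $\theta$. It follows that $\Delta h$ is flat.

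Since $h(1)=1$ and $\sigma_k=-\ell\theta_k$, the required identity holds with
$$\Psi(x)=(1-\sigma_k)\cdot(\Delta h)\big((\theta_k/\theta_k^*)x\big).$$
This is flat by Remark \ref{rem:flat}.
\end{proof}

We now define all the series $H_k$ and $\Psi_k$, for every $\theta\in\Theta$, starting from those of Lemma \ref{lem:initial}. For $k=0,1,2,\dots$ in turn, we do the following.

First, let $\Psi_k$ be obtained from $H_k$ by Lemma \ref{lem:restrict}. Next, for $k+1-s\le j\le k+1$, define $X_{k,j}\in R$ by
\begin{equation}\label{eq:X}
\begin{aligned}
X_{k,k+1-s}(u)&:=-(1-\sigma_k)(\sigma_{k+s-1}u)^\ell H_k(\sigma_{k+s-1}u),\\
X_{k,j+1}&:=(X_{k,j}/\theta_j)\cdot\Psi_j(X_{k,j}/\theta_j).
\end{aligned}
\end{equation}
To see that this makes sense, we check by induction on $j$ that
\begin{equation}\label{eq:W}
X_{k,j}(u)=-\frac{\sigma_{k+s-1}^\ell}{\theta_{k+1-s}\cdots\theta_{j-1}}\;u^\ell\,W_{k,j}(u)\qquad\text{with }W_{k,j}:\Theta\to R\text{ flat}.
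\end{equation}
This is clear for $j=k+1-s$, where the product in the denominator is empty. Since $\ell r=s\kappa$, the fraction in \eqref{eq:W} has valuation $(k+1-j)\kappa$. So for $j\le k$, the series $X_{k,j}/\theta_j$ lies in $R$ and is nonexpanding. Then $W_{k,j+1}=W_{k,j}\Psi_j(X_{k,j}/\theta_j)$ is flat, as claimed.

Finally, set
$$W_k:=W_{k,k+1},\qquad H_{k+s}:=W_k/W_k(1),\qquad n_{k+s}:=n_k+\sum_{j=k+1-s}^kn_j.$$
Then $H_{k+s}$ is flat and $H_{k+s}(1)=1$, so the recursion continues.

For a general $\theta$, these series need not describe iterates of $\phi$. They will do so when $\theta$ solves the following system.

\begin{lemma}\label{lem:fixed}
There exists $\theta\in\Theta$ such that
\begin{equation}\label{eq:system}
\theta_{k+1-s}\cdots\theta_k=\frac{\sigma_{k+s-1}^\ell\,W_k(1)}{1-\sigma_{k+s}}\qquad\text{for all }k\ge0.
\end{equation}
\end{lemma}
\begin{proof}
Denote the right side by $\Gamma_k(\theta)$. It is the product of $\sigma_{k+s-1}^\ell$ and a flat map to $\Ocal$. We have $\sigma_{k+s-1}\in\eta\,\xi_{k+s-1}\pi^rU^1$. So \eqref{eq:powers}, \eqref{eq:xi} and the periodicity of $A_j$ give
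\begin{equation}\label{eq:Gamma}
\Gamma_k(\theta)\in\xi_{k+1-s}\cdots\xi_k\,\pi^{s\kappa}\,U^T=\theta^*_{k+1-s}\cdots\theta^*_k\,U^T.
\end{equation}
Define a new sequence $\hat\theta$ by $\hat\theta_j:=\theta_j^*$ for $j<0$ and, recursively,
$$\hat\theta_k:=\frac{\Gamma_k(\theta)}{\hat\theta_{k+1-s}\cdots\hat\theta_{k-1}}\qquad\text{for }k\ge0.$$
By \eqref{eq:Gamma} and induction on $k$, we have $\hat\theta\in\Theta$.

Suppose that $d(\theta,\theta')\le|\pi|^n$ with $n\ge1$. The $\ell$-th power map sends $U^n$ into $U^{n+1}$, and the values of a flat map at $\theta$ and $\theta'$ have ratio in $U^{n+T}$. Hence $\Gamma_k(\theta)/\Gamma_k(\theta')\in U^{n+1}$ for all $k$. Since $U^{n+1}$ is a group, induction on $k$ gives $d(\hat\theta,\hat\theta')\le|\pi|^{n+1}$. Thus $\theta\mapsto\hat\theta$ is a contraction of $\Theta$. Its fixed point satisfies \eqref{eq:system}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tower}]
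Take $\theta$ from Lemma \ref{lem:fixed} and the corresponding $\phi$ from Lemma \ref{lem:initial}. We already know statement (3), formula \eqref{eq:central} for $k<s$, and formula \eqref{eq:side} for $j<0$.

Let $k\ge0$, and assume \eqref{eq:central} for the indices $0,\dots,k$. By Lemma \ref{lem:restrict} and \eqref{eq:charts}, formula \eqref{eq:side} then holds for all $j\le k$. We prove \eqref{eq:central} for the index $k+s$. Let $u\in\Ocal_L$. By \eqref{eq:charts} and \eqref{eq:central},
$$\phi^{\circ n_k}\big(\iota_{k+s}(u)\big)=\iota_{k+1-s}\big(1+X_{k,k+1-s}(u)\big).$$
For $k+1-s\le j\le k$, formulas \eqref{eq:side} and \eqref{eq:X} show that $\phi^{\circ n_j}$ sends $\iota_j(1+X_{k,j}(u))$ to $\iota_{j+1}(1+X_{k,j+1}(u))$. Hence
$$\phi^{\circ n_{k+s}}\big(\iota_{k+s}(u)\big)=\iota_{k+1}\big(1+X_{k,k+1}(u)\big).$$
By \eqref{eq:W} and \eqref{eq:system}, we have $X_{k,k+1}(u)=-(1-\sigma_{k+s})u^\ell H_{k+s}(u)$. This is \eqref{eq:central} for $k+s$, and the proposition follows by induction.
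\end{proof}

\subsection{Escaping points}\label{sec:escape}

Fix $\theta$ and $\phi$ as in Proposition \ref{prop:tower}, and let $L$ be unramified.

\begin{definition}
Let $k\ge1-s$. A point of $L$ has \emph{rank} $k$ if it equals $\iota_k(u)$ with $0\le v(u)<r$. It is \emph{stray} if, in addition, $u\not\equiv1\pmod\pi$.
\end{definition}

By \eqref{eq:charts}, the points of rank $k$ are those of $D_k(L)\setminus D_{k+s}(L)$. These sets are pairwise disjoint, and every point of $D_k(L)$ other than $c_k$ has rank at least $k$.

\begin{lemma}\label{lem:stray}
Every stray point escapes.
\end{lemma}
\begin{proof}
Let $y=\iota_k(u)$ be stray of rank $k$. If $k<0$, the only initial disks meeting $D_k$ are $D_{k+s}$ and $E_k$. The point $y$ lies in neither, so it escapes. It now suffices to show that for $k\ge0$ the orbit of $y$ contains a stray point of smaller rank. Set $i:=v(u)$.

\smallskip
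\noindent\textbf{Case 1: $i=0$.} By \eqref{eq:central}, we have $\phi^{\circ n_k}(y)=\iota_{k+1-s}(u')$ with $u'\equiv1-u^\ell\pmod\pi$. Since $u^\ell$ is neither $0$ nor $1$ modulo $\pi$, the same is true of $u'$. So this point is stray of rank $k+1-s$.

\smallskip
\noindent\textbf{Case 2: $0<i<r$.} By \eqref{eq:central}, we have $\phi^{\circ n_k}(y)=\iota_{k+1-s}(1+X)$ with $X\in-u^\ell U_L^T$. In particular, $v(X)=\ell i=pi\kappa$.

As long as $v(X)\ge\kappa$, formula \eqref{eq:side} carries $\iota_j(1+X)$ to $\iota_{j+1}(1+X')$ with $X'\in(X/\theta_j)U_L^T$. This lowers the valuation by $\kappa$, so we may apply it $pi$ times. We reach a point $\iota_{k'}(1+Y)$, where
$$k':=k+1-s+pi\le k+1-p<k$$
and $Y$ is a unit with
$$Y\in-\frac{u^\ell}{\theta_{k+1-s}\cdots\theta_{k'-1}}\,U_L^T.$$
The denominator lies in $\xi^\ell\pi^{\ell i}(A_{k-s+pi}/A_{k-s})U^T$ for some $\xi\in\Tcal$. Therefore, in terms of the unit $w:=u/(\xi\pi^i)$,
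$$Y\in-w^\ell\,\frac{A_{k-s}}{A_{k-s+pi}}\,U_L^T.$$

Suppose that $1+Y\equiv0\pmod{\pi^T}$. Since all $A_j$ lie in $U^1$, we get $w^\ell\in U_L^1$, hence $w\in U_L^1$, and hence $w^\ell\in U_L^T$ by \eqref{eq:powers}. Then $A_{k-s+pi}\equiv A_{k-s}\pmod{\pi^T}$, which contradicts \eqref{eq:A}. So $v(1+Y)<T\le r$. As $Y$ is a unit, $1+Y\not\equiv1\pmod\pi$. Thus $\iota_{k'}(1+Y)$ is stray of rank $k'$.
\end{proof}

\begin{corollary}\label{coro:descend}
If $y\in L$ has rank $k$ and does not escape, then $\phi^{\circ n_k}(y)\in D_{k+1}(L)$.
\end{corollary}
\begin{proof}
If $k<0$, then $y$ lies in an initial disk, which must be $E_k$. The conclusion follows from \eqref{eq:side}.

If $k\ge0$, write $y=\iota_k(u)$. By Lemma \ref{lem:stray}, we have $u\equiv1\pmod\pi$. So \eqref{eq:central} gives $\phi^{\circ n_k}(y)=\iota_{k+1-s}(u')$ with $v(u')>0$. This point is not stray, which forces $v(u')\ge r$. By \eqref{eq:charts}, it lies in $D_{k+1}(L)$.
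\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:pr}

Taking $u=0$ in \eqref{eq:central}, we obtain
$$\phi^{\circ n_k}(c_k)=\iota_{k+1-s}(1)\qquad\text{for all }k\ge0.$$
The right side has rank $k+1-s$, and $c_k$ depends only on $k$ modulo $s$. So the orbit of each $c_k$ contains points of arbitrarily large rank. In particular, it contains infinitely many distinct points of a bounded set. Thus $c_k$ is not periodic and does not escape.

Suppose that $\phi$ has a periodic cycle in an unramified extension $L$. The cycle lies in the initial disks and contains none of the $c_k$, so each of its points has a rank. Let $y$ be a point of the cycle whose rank $k$ is maximal. By Corollary \ref{coro:descend}, the point $\phi^{\circ n_k}(y)$ has rank at least $k+1$, a contradiction. This proves statement (2).

The points $\iota_{ns}(\pi)\in K$ are stray, so they escape. They converge to $c_0$ as $n\to\infty$. Hence $c_0\in\Jcal(\phi,K)$. By Lemma \ref{lem:compact}, the set $\Jcal(\phi,K)$ is compact and contains a minimal set. By statement (2), this minimal set is not a cycle. So it is a compact set without isolated points, and it is uncountable. This proves statement (1). \qed

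\begin{remark}
Each $c_k$ has local degree $\ell$, and its orbit accumulates at $c_{k+1}$. Going around the $s$ critical points, we see that all of them are wild recurrent points of $\Jcal(\phi,K)$.
\end{remark}

\section{The tame case}\label{sec:tame}

This section proves Theorem \ref{tame}. We assume that $\widetilde K$ is algebraically closed and that $\phi$ is as in that theorem.

Let $M\subseteq\Jcal(\phi,K)$ be a minimal set. If $M$ is a cycle, then it is repelling and we are done. So we assume that $M$ has no isolated points. Every point of $M$ is recurrent, and hence no critical point in $M$ is wild.

Near a noncritical point, $\phi$ is scaling. On a small closed disk about a critical point $c\in M$, we can write
$$\phi(c+z)=\phi(c)+bz^m(1+g(z)),\qquad m\ge2,\quad |m|=1,\quad\|g\|<1.$$
Since $M$ is compact, we can therefore choose $\delta\in|K^\times|$ so that the finite family
$$\Bcal:=\{\Dbar(x,\delta):x\in M\}$$
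has the following properties. Let $D$ be a disk contained in a member of $\Bcal$.
\begin{enumerate}
\item[(a)] If $D$ contains no critical point, then $\phi$ is scaling on $D$.
\item[(b)] If $D$ is a closed $K$-disk containing a critical point $c$, then $c$ is the only one, $c\in M$, and $\phi(D)$ is a closed $K$-disk. In suitable coordinates over $K$ centered at $c$ and $\phi(c)$, the induced map on residue classes is $u\mapsto u^m$, and each class is mapped onto the corresponding class.
\end{enumerate}

\begin{definition}
A closed $K$-disk $G$ is a \emph{branch} if, for some $n\ge0$, the map $\phi^{\circ n}$ is scaling on $G$ and $\phi^{\circ n}(G)\in\Bcal$.
\end{definition}

If an iterate of $\phi$ is scaling on a $K$-disk $D$ and the image of $D$ contains a branch, then $D$ contains a branch. The main point is to find branches near the critical points.

\begin{lemma}\label{lem:critical}
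Every neighborhood of a critical point $c\in M$ contains a branch.
\end{lemma}
\begin{proof}
Take $x\in M\setminus\{c\}$ with $|x-c|\le\delta$ as small as we wish. Set $V_0:=\Dbar(c,|x-c|)$ and $V_n:=\phi^{\circ n}(V_0)$. Since $c\in\Jcal(\phi,K)$, there is a least $N$ with $\diam(V_N)>\delta$.

We claim that for $n\le N$, the disk $V_n$ is a closed $K$-disk with at least two residue classes meeting $M$. This holds for $n=0$. Suppose it holds for some $n<N$. If $\phi$ is scaling on $V_n$, it holds for $n+1$. Otherwise $V_n$ contains a critical point $c'\in M$. The class of $c'$ meets $M$, and so does some other class. By (b), these two classes have distinct images. This proves the claim.

A residue class of $V_N$ that meets $M$ contains a member of $\Bcal$. So $V_N$ has at least two residue classes containing branches. We show that this property passes from $V_{n+1}$ to $V_n$. It does so if $\phi$ is scaling on $V_n$. Otherwise, let $c'$ be the critical point in $V_n$. One of the two given classes of $V_{n+1}$, say $Z$, does not contain $\phi(c')$. Since $Z$ contains points of $K$, it corresponds to a nonzero element of $\widetilde K$. This element has $m\ge2$ distinct $m$-th roots in $\widetilde K$. The corresponding classes of $V_n$ are $K$-disks, and by (a) and (b), each is mapped onto $Z$ by a scaling map. So each contains a branch.

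By descending induction, $V_0$ contains a branch.
\end{proof}

\begin{corollary}\label{coro:branch}
Every neighborhood of a point of $M$ contains a branch.
\end{corollary}
\begin{proof}
Let $D$ be a closed $K$-disk of radius at most $\delta$ about $x\in M$. Since $x\in\Jcal(\phi,K)$, there is a least $n\ge0$ such that $\phi^{\circ n}(D)$ has diameter greater than $\delta$ or contains a critical point. By (a), the map $\phi^{\circ n}$ is scaling on $D$. If the diameter is greater than $\delta$, then $\phi^{\circ n}(D)$ contains a member of $\Bcal$. Otherwise it contains a critical point in $M$, and Lemma \ref{lem:critical} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
By Corollary \ref{coro:branch}, each $B\in\Bcal$ properly contains a closed $K$-disk that is mapped by a scaling iterate of $\phi$ onto some $\tau(B)\in\Bcal$. Since $\Bcal$ is finite, the map $\tau$ has a periodic element $B$. Composing along its cycle, we obtain a closed $K$-disk $G\subsetneq B$ and $n\ge1$ such that $\phi^{\circ n}$ is scaling on $G$ with image $B$. Its inverse is a strict contraction of the complete space $B(K)$. The fixed point of this contraction is a periodic point of $\phi$ in $K$, at which $|(\phi^{\circ n})'|=\diam(B)/\diam(G)>1$.
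\end{proof}

\section{Examples with large least period}\label{sec:example}

In this section, we prove Theorem \ref{period}. There is no assumption on $\widetilde K$.

Fix a positive integer $b\equiv1\pmod6$ with $b>2v(2)$. By Hensel's lemma, $1+\pi^b=\gamma^2$ for some $\gamma\in\Ocal^\times$. Let $n$ be even and so large that $N:=2^n$ satisfies
\begin{equation}\label{eq:large}
N>5b\qquad\text{and}\qquad N>4(n+1)v(2).
\end{equation}
Consider the polynomial of degree $7$
$$\phi(z):=z^2\,(1-\pi^Nz)^2\,(1-\gamma^{-2}\pi^Nz)^3\in\Ocal[z].$$
We will use the identity
\begin{equation}\label{eq:top}
\phi\big(\pi^{-N}(1+x)\big)=\gamma^{-6}\pi^{-2N}(1+x)^2\,x^2\,(\pi^b-x)^3.
\end{equation}

\begin{lemma}\label{lem:multiple}
The period of every repelling cycle of $\phi$ in $K$ is a multiple of $n+1$.
\end{lemma}
\begin{proof}
Write $h(z):=-v(z)$. A cycle meeting $\Ocal$ stays in $\Ocal$ and is not repelling. If $h(z)>N$, then $h(\phi(z))>h(z)$, and $z$ escapes. So $0<h\le N$ on a repelling cycle. If $0<h(z)<N$, then $h(\phi(z))=2h(z)$. Hence every value of $h$ on the cycle is a power of $2$, and the value $N$ occurs.

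Let $z=\pi^{-N}(1+x)$ be a point of the cycle with $h(z)=N$. By \eqref{eq:top},
$$h(\phi(z))=2N-2v(x)-3v(x-\pi^b).$$
If $v(x)$ and $v(x-\pi^b)$ are both at most $b$, then $h(\phi(z))\ge2N-5b>N$, which is impossible. If $v(x-\pi^b)>b$, then $v(x)=b$. Since $N\equiv b\equiv1\pmod3$, the integer $h(\phi(z))$ is then divisible by $3$, which is also impossible. So $v(x)>b$ and $v(x-\pi^b)=b$. Then $h(\phi(z))$ is an odd power of $2$, that is, it equals $1$.

Thus $h$ runs cyclically through the $n+1$ values $1,2,4,\dots,N$.
\end{proof}

\begin{lemma}\label{lem:exists}
The polynomial $\phi$ has a repelling periodic point of period $n+1$ in $K$.
\end{lemma}
\begin{proof}
Set $j:=N-(3b+1)/2$, so that $j-b\ge N/2$ by \eqref{eq:large}. We use the coordinate $u$ given by $z=\pi^{-N}(1+\gamma^3\pi^ju)$. By \eqref{eq:top},
$$\phi(z)\in\pi^{-1}u^2\big(1+\pi^{N/2}\Ocal[u]\big).$$
If $y\in\pi^{-N/2}\Ocal[u]$, then $\phi(y)\in y^2(1+\pi^{N/2}\Ocal[u])$. Applying this $n$ times gives
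$$\phi^{\circ(n+1)}(z)=\pi^{-N}u^{2N}G(u)\qquad\text{with }G\in1+\pi^{N/2}\Ocal[u].$$
So in the coordinate $u$, the map $\phi^{\circ(n+1)}$ is
$$u\longmapsto\gamma^{-3}\pi^{-j}\big(u^{2N}G(u)-1\big).$$
Its fixed points are the roots of $F(u):=u^{2N}G(u)-1-\gamma^3\pi^ju$. We have
$$v(F(1))\ge N/2\qquad\text{and}\qquad v(F'(1))=v(2N)=(n+1)v(2)<N/4.$$
By Hensel's lemma, $F$ has a root in $U^1$. The multiplier at this root has valuation $(n+1)v(2)-j<0$, so it is repelling. Its exact period is $n+1$ by Lemma \ref{lem:multiple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{period}]
The point given by Lemma \ref{lem:exists} lies in $\Jcal(\phi,K)$. By Lemma \ref{lem:multiple}, no repelling cycle in $K$ is shorter.
\end{proof}

\end{document}
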